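\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cp}{{\rm CP}}
\newcommand{\D}{{\rm\bf D}}
\newcommand{\cadlag}{c\`adl\`ag}
\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof Of Lowther's Theorem On Martingales With Given Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{Key Words}: Martingale, Strong Markov, Marginal distributions, Energy distance.}
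\blfootnote{\emph{AMS Classification}: 60J60, 60J25, 60G44.}

\begin{abstract}
Lowther proved that real marginal distributions which have constant mean, increase in the convex order and are weakly continuous in time are fitted by exactly one martingale in the class of almost-continuous diffusions. We give a short proof which uses only textbook martingale theory. Uniqueness follows from an inequality for the energy distance between two candidate solutions, and existence from sweeping mass out of intervals.

The same arguments show that the solution depends continuously on the marginals, and that no other method of fitting them does so.
\end{abstract}

\section{Introduction}

We give a new and self-contained proof of Lowther's existence and uniqueness theorem \cite{Fit} for real valued martingales with prescribed one dimensional distributions.

The marginals of a martingale have constant mean and increase in the convex order. These conditions were shown to be sufficient by Strassen \cite{Strassen} in discrete time and by Kellerer \cite{Kellerer} in continuous time. There are usually many solutions, and the standard choice in finance, Dupire's local volatility diffusion \cite{Dupire}, requires the marginals to be smooth. Lowther identified a class of strong Markov processes which contains exactly one solution for every weakly continuous family.

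His proof rests on four companion papers. Existence uses a theorem on limits of diffusions \cite{Limits}. Uniqueness uses the convexity of conditional expectations \cite{Props}, a calculus for nondifferentiable functions of semimartingales \cite{Nondiff}, and a generalized backward equation obtained from Dirichlet processes and time reversal \cite{Back}. Kellerer's theorem has since been given short proofs \cite{HR,BHS}, but these do not yield Lowther's result. The survey \cite{BPS} proves uniqueness under strong smoothness assumptions and refers to Lowther for the general case, of which we know no other proof.

Our uniqueness argument needs no backward equation, no stochastic integrals and no regularity of the transition kernels. Given two solutions, we restrict both to the event that the process lies in a given set at time $s$, and follow the energy distance between the resulting laws at later times. Completing a square shows that it can only increase through an error term involving two independent copies of the \emph{same} solution. Exchanging the futures of these copies when they meet shows that the errors have a negligible sum.

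We now state the results, in the setting of \cite{Fit}. Let $\D$ be the space of \cadlag\ functions $\R_+\to\R$, with coordinate process $X$, filtration $\F_t=\sigma(X_s:s\le t)$ and $\F=\sigma(X_s:s\ge0)$. A \emph{martingale measure} is a probability measure on $(\D,\F)$ making $X$ a martingale. We always write $\tilde X$ for an independent copy of $X$, realized on $\D\times\D$, and put $Z=X-\tilde X$.

\begin{definition}\label{def:acd}
Under a probability measure on $(\D,\F)$, we call $X$
\begin{enumerate}
\item \emph{strong Markov} if, given $\delta\ge0$ and a bounded measurable $g$, there is a measurable $f:\R_+\times\R\to\R$ with $\E{g(X_{\tau+\delta})\mid\F_\tau}=f(\tau,X_\tau)$ for all finite stopping times $\tau$;
\item \emph{almost-continuous} if it is continuous in probability and, for all $s<t$,
\[
\PP\left(Z_s<0<Z_t\text{ and $Z$ has no zero in }(s,t)\right)=0;
\]
\item an \emph{almost-continuous diffusion} (ACD) if it has both properties.
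\end{enumerate}
\end{definition}

The first property can be read with the filtration $(\F_t)$ or with its usual augmentation. We prove uniqueness under the former, weaker, reading and existence under the latter, so the results hold for both.

A probability measure $\mu$ with finite mean is determined by its \emph{call function} $x\mapsto\int(y-x)_+\,d\mu(y)$, and it is convenient to describe marginals in this way.

\begin{definition}
$\cp$ is the set of functions $C:\R_+\times\R\to\R$ which are convex in $x$, continuous and increasing in $t$, and satisfy $C(t,x)\to0$ as $x\to\infty$ and $C(t,x)+x\to m$ as $x\to-\infty$, for a real number $m$ not depending on $t$.
\end{definition}

For $C\in\cp$, let $\mu_t$ be the measure with call function $C(t,\cdot)$. These measures have mean $m$ and are weakly continuous in $t$. We say that $\PP$ \emph{fits} $C$ if $X_t$ has law $\mu_t$ under $\PP$ for every $t$. The main theorem is as follows.

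\begin{theorem}[Lowther]\label{thm:main}
Every $C\in\cp$ is fitted by exactly one measure $\PP_C$ on $(\D,\F)$ under which $X$ is an ACD martingale.
\end{theorem}

Existence is proved in Section \ref{sec:ex} and uniqueness in Section \ref{sec:un}, and the two sections can be read independently. The other two theorems of \cite{Fit} then take only a few lines. Give $\cp$ the topology of pointwise convergence, and measures on $\D$ that of convergence of finite-dimensional distributions. The first is metrizable since, by monotonicity and continuity, convergence at rational points implies convergence everywhere.

\begin{theorem}[Lowther]\label{thm:cts}
The map $C\mapsto\PP_C$ is continuous.
\end{theorem}

\begin{theorem}[Lowther]\label{thm:only}
Let $S$ be dense in $\cp$, and let $C\mapsto\QQ_C$ be a continuous map from $S$ to the martingale measures such that $\QQ_C$ fits $C$. Then $\QQ_C=\PP_C$ for all $C\in S$.
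\end{theorem}

Several ingredients are borrowed, although all are proved here. Exchanging paths at a meeting time goes back to Karlin and McGregor \cite{KM}, and was applied to martingale diffusions by Hobson \cite{Hobson} and Lowther \cite{Props,Limits}. The energy distance is classical \cite{SR}, and energy estimates are a known route to uniqueness for Fokker--Planck equations, as in Pierre's theorem (see \cite{HR}) and in \cite{BR}. Our existence proof keeps the compactness scheme of \cite{Kellerer,Fit,BHS}. It combines the construction of Chacon and Walsh \cite{CW} with Kellerer's Lipschitz condition and a total positivity condition, a version of which is used in \cite{Limits}. The part which we believe to be new is Lemma \ref{lem:error} and the derivation of uniqueness from it.

Besides optional stopping and the convergence and regularization theorems for martingales, we use the following standard facts.
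\begin{itemize}
\item[(a)] A martingale which is continuous in probability is continuous in $L^1$, by uniform integrability. So, on a bounded time interval, the modulus $\omega(\delta)=\sup_{|t-s|\le\delta}\EE|X_t-X_s|$ tends to $0$ with $\delta$.
\item[(b)] If integrable variables $\xi,\xi'$ have the same law and $\E{\xi'\mid\xi}=\xi$, then $\xi=\xi'$ almost surely. This is the equality case of Jensen's inequality for $\sqrt{1+x^2}$.
\item[(c)] A nonnegative \cadlag\ martingale almost surely vanishes from the first time at which it or its left limit is zero (\cite{RY}, Proposition II.3.4).
\end{itemize}

\section{Examples}\label{sec:examples}

We describe a simple family of marginals, from which all others will be obtained as limits.

\subsection{Sweeping an interval}

By a \emph{line} we mean an affine function with slope in $(-1,0)$. If $c$ is the call function of $\mu$ and $\ell$ is a line, then $I=\{\ell>c\}$ is a bounded open interval $(a,b)$, possibly empty. The \emph{sweeping kernel} $K$ leaves points outside $I$ in place and sends $x\in I$ to $\{a,b\}$ with mean $x$. Thus $Kg$ equals $g$ outside $I$ and is affine on $[a,b]$.

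For any law $\nu$ with finite mean, the call function of $\nu K$ agrees with that of $\nu$ outside $I$, because $K$ fixes $(\cdot-x)_+$ for $x\notin I$. It is affine on $[a,b]$, because $\nu K(I)=0$. In particular, $\mu K$ has call function $c\vee\ell$.

\subsection{Elementary marginals}

Call $C\in\cp$ \emph{elementary} if $\R_+$ is a finite union of closed intervals such that, whenever $s<t$ lie in the same one, $C(t,\cdot)=C(s,\cdot)\vee\ell$ for some line $\ell$ depending on $s$ and $t$.

\begin{lemma}\label{lem:dense}
The elementary functions are dense in $\cp$.
\end{lemma}
\begin{proof}
Let $C\in\cp$, and let $\ell_1,\ell_2,\ldots$ list the lines with rational coefficients. The Legendre transform of $C(t,\cdot)$ is finite and continuous on $[-1,0]$ and infinite elsewhere, so $C(t,\cdot)$ is the supremum of the $\ell_k$ lying below it.

Fix $n$. For $0\le j\le n^2$, let $c_j$ be the maximum of $C(0,\cdot)$ and those of $\ell_1,\ldots,\ell_n$ which lie below $C(j/n,\cdot)$. Then $c_0=C(0,\cdot)$, and $c_{j+1}$ arises from $c_j$ by finitely many steps $c\mapsto c\vee\ell$. Carry these out one after another during $[j/n,(j+1)/n]$. Each step is performed as $c\vee(\ell-\lambda)$, with $\lambda$ decreasing continuously to $0$ from a value for which $\ell-\lambda\le c$. Make no change after time $n$. This defines an elementary $C_n$ with $C_n(0,\cdot)=C(0,\cdot)$ and
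\[
c_j\le C_n(t,\cdot)\le C((j+1)/n,\cdot)\qquad\text{for }j/n\le t\le(j+1)/n\le n.
\]
So $C(s,x)\le\liminf C_n(t,x)\le\limsup C_n(t,x)\le C(t,x)$ for $s<t$, and continuity of $C$ gives $C_n\to C$.
\end{proof}

\section{Existence}\label{sec:ex}

We isolate two properties of sweeping kernels which survive composition and passage to limits, and then show that they imply the ACD property. Let $\A$ be the set of bounded continuous $F:\R^2\to\R$ with $F(x,y)=-F(y,x)$, and $F(x,y)\ge0$ for $x<y$. The use of this class to express total positivity follows \cite{SY}.

\begin{definition}
A martingale measure is \emph{ordered} if the following hold for all $s<t$.
\begin{itemize}
\item[\rm(L)] For each bounded $1$-Lipschitz $g$ there is a $1$-Lipschitz $f$ such that $\E{g(X_t)\mid\F_s}=f(X_s)$.
\item[\rm(T)] $\EE[F(X_s,\tilde X_s)\,G(X_t,\tilde X_t)]\ge0$ for all $F,G\in\A$.
\end{itemize}
\end{definition}

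By truncation, we may always take $|f|\le\|g\|_\infty$ in (L).

\begin{lemma}\label{lem:compact}
Let $C\in\cp$, and let $\PP_n$ be martingale measures such that $\EE_{\PP_n}[(X_t-x)_+]\to C(t,x)$ for all $t,x$. Then a subsequence converges to a martingale measure $\PP$ which fits $C$ and makes $X$ continuous in probability. If each $\PP_n$ is ordered, so is $\PP$.
\end{lemma}
\begin{proof}
Convergence of convex functions implies convergence of their derivatives wherever the limit is differentiable, so the laws of $X_t$ converge weakly to $\mu_t$. As the means of $(X_t-x)_+$ also converge, these variables are uniformly integrable along the sequence.

Let $S\subset\R_+$ be countable and contain the nonnegative rationals. By tightness, every subsequence has a further one along which $(X_t)_{t\in S}$ converges in law, to $(\xi_t)_{t\in S}$ say. Let $s<t$ be in $S$, and let $U\ge0$ be a bounded continuous function of finitely many coordinates at times in $S\cap[0,s]$. The inequality $\EE_{\PP_n}[U(X_s\vee x)]\le\EE_{\PP_n}[U(X_t\vee x)]$ passes to the limit. Letting $x\to-\infty$ shows that $\xi$ is a submartingale and, having constant mean, it is a martingale.

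The one-sided limits $\xi_{t\pm}$ exist almost surely and in $L^1$, and have law $\mu_t$ by weak continuity. By (b) they agree almost surely, and equal $\xi_t$ if $t\in S$. So $(\xi_{t+})_{t\ge0}$ is a \cadlag\ martingale extending $\xi$ and is continuous in probability. Its law $\PP$ fits $C$ and is determined by the law of $\xi$ at rational times. Now fix a subsequence which converges at the rational times. Adding any finite set of times to $S$, we see that every limit point of the corresponding finite-dimensional distributions is given by this same $\PP$. Hence the subsequence converges to $\PP$.

Property (T) clearly passes to the limit. For (L), let $f_n$ be the function associated with $g$ under $\PP_n$. By the Arzel\`a--Ascoli theorem, $f_n$ converges locally uniformly to a $1$-Lipschitz $f$ along a further subsequence. By tightness, $\EE_{\PP_n}[Ug(X_t)]=\EE_{\PP_n}[Uf_n(X_s)]$ then passes to the limit for every bounded continuous function $U$ of finitely many coordinates up to time $s$.
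\end{proof}

\begin{lemma}\label{lem:ordered}
Every $C\in\cp$ is fitted by an ordered martingale measure under which $X$ is continuous in probability.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:dense} and \ref{lem:compact}, we may suppose that $C$ is elementary. Choose times $0=t_0<t_1<\cdots\uparrow\infty$, with mesh at most $1/n$, such that each $\mu_{t_k}$ is the image of $\mu_{t_{k-1}}$ under a sweeping kernel. Let $\PP_n$ be the law of the Markov process which starts with law $\mu_0$, moves by these kernels at the times $t_k$, and is constant in between. It is a martingale whose call functions converge to $C$. By Lemma \ref{lem:compact}, it is enough to check that $\PP_n$ is ordered.

A sweeping kernel $K$ preserves bounded $1$-Lipschitz functions, which gives (L). Also, $K\otimes K$ maps $\A$ into itself. Indeed, it preserves boundedness, continuity and antisymmetry. If $G\in\A$ and $x<y$ both lie in the swept interval $[a,b]$, then
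\[
(K\otimes K)G(x,y)=\frac{y-x}{b-a}\,G(a,b)\ge0,
\]
while for any other $x<y$ the kernel cannot reverse the order of the two points. So $\EE[G(X_t,\tilde X_t)\mid X_s,\tilde X_s]=G'(X_s,\tilde X_s)$ for some $G'\in\A$, and (T) follows because $FG'\ge0$.
\end{proof}

For the rest of this section, fix a measure given by Lemma \ref{lem:ordered} and use the usual augmentation of the filtration. The next two proofs adapt the classical arguments for Feller processes.

\begin{lemma}\label{lem:sm}
$X$ is strong Markov.
\end{lemma}
\begin{proof}
Let $g$ be bounded and $1$-Lipschitz, and let $\delta\ge0$. For each dyadic $q$, use (L) to write $\E{g(X_{q+\delta})\mid\F_q}=f_q(X_q)$. Let $q_n(u)$ be the least multiple of $2^{-n}$ strictly greater than $u$, and set
\begin{equation}\label{eq:f}
f(u,x)=\limsup_{n\to\infty}f_{q_n(u)}(x).
\end{equation}
If $\tau$ is a finite stopping time and $\tau_n=q_n(\tau)$, then summing over the values of $\tau_n$ gives
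\[
\E{g(X_{\tau_n+\delta})\mid\F_\tau}=f_{\tau_n}(X_\tau)+\E{f_{\tau_n}(X_{\tau_n})-f_{\tau_n}(X_\tau)\mid\F_\tau}.
\]
The last integrand is at most $2\|g\|_\infty\wedge|X_{\tau_n}-X_\tau|$ in absolute value. So right-continuity and bounded convergence give $\E{g(X_{\tau+\delta})\mid\F_\tau}=f(\tau,X_\tau)$. The functions $g$ for which such an $f$ exists form a vector space closed under bounded pointwise limits, and therefore include all bounded measurable functions.
\end{proof}

\begin{lemma}\label{lem:qlc}
If stopping times $\rho_k$ increase to $\rho\le T$, where $T$ is a constant, then $X_{\rho_k}\to X_\rho$ almost surely.
\end{lemma}
\begin{proof}
We first note, as in \cite{Props}, that almost surely $X_u$ and $X_{u-}$ lie in the support of $\mu_u$ for every $u$. Given rationals $a<b$, let $S=\{u:\mu_u((a,b))=0\}$. Choose a countable $S_0\subseteq S$ such that each point of $S\setminus S_0$ is a limit of points of $S_0$ from both sides. Almost surely, $X_{u-}=X_u\notin(a,b)$ for all $u\in S_0$. Then neither $X_{u-}$ nor $X_u$ is in $(a,b)$ for any $u\in S$, as required.

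Put $\xi=\lim X_{\rho_k}$, which is $X_\rho$ or $X_{\rho-}$. For $\eta>0$, the function $\kappa(u,x)=\mu_u((x-\eta,x+\eta))$ is lower semicontinuous, and we have just shown that $\kappa(\rho,\xi)>0$ almost surely. Take $g,f_q,f$ as in \eqref{eq:f} with $\delta\le1$, and let $\omega$ be the modulus in (a) on $[0,T+2]$. For $q\le T+1$, the function $f_q-g$ is $2$-Lipschitz and $\int|f_q-g|\,d\mu_q\le\omega(\delta)$. Hence
\[
|f_q(x)-g(x)|\le2\eta+\omega(\delta)/\kappa(q,x),
\]
the bound being infinite where $\kappa$ vanishes. By lower semicontinuity, the same holds with $f(u,x)$ and $\kappa(u,x)$ for $u\le T$. So,
\[
\bigl|\E{g(X_{\rho_k+\delta})-g(X_{\rho_k})}\bigr|\le\E{2\|g\|_\infty\wedge\left(2\eta+\frac{\omega(\delta)}{\kappa(\rho_k,X_{\rho_k})}\right)}.
\]
Let $k\to\infty$, using Fatou's lemma on the right, then $\delta\downarrow0$, and finally $\eta\downarrow0$. This gives $\E{g(X_\rho)}=\E{g(\xi)}$, so $X_\rho$ and $\xi$ have the same law. Optional stopping and martingale convergence give $\E{X_\rho\mid\xi}=\xi$, and (b) completes the proof.
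\end{proof}

\begin{lemma}\label{lem:ac}
$X$ is almost-continuous.
\end{lemma}
\begin{proof}
We start by showing that, almost surely, there is no time $u$ with $Z_{u-}Z_u<0$. As $X$ and $\tilde X$ are independent and continuous in probability, they almost surely have no common jump times. At such a time $u$, therefore, one of them jumps strictly over the other. We may interchange the copies, and the law of $-X$ is also ordered. So it suffices to fix $T$ and rationals $a<b<c<d$, put $L=(-\infty,a)$, $J=(b,c)$, $R=(d,\infty)$, and show that
\[
\Gamma=\{X_{u-}\in L,\ X_u\in R\text{ and }\tilde X_{u-},\tilde X_u\in J\text{ for some }u\in(0,T]\}
\]
has probability zero.

Let $t_i=iT/n$ and $p_i(A,B)=\PP(X_{t_{i-1}}\in A,\,X_{t_i}\in B)$. Apply (T) to
\[
F(x,y)=1_L(x)1_J(y)-1_J(x)1_L(y),\qquad G(x,y)=1_J(x)1_R(y)-1_R(x)1_J(y),
\]
approximating the indicators from below by nonnegative continuous functions. This gives $p_i(L,R)\,p_i(J,J)\le p_i(L,J)\,p_i(J,R)$. Moreover, $(b-a)\,p_i(L,J)\le\omega(T/n)$ and, as $(X-c)_+$ is a submartingale,
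\[
(d-c)\,p_i(J,R)\le\E{(X_{t_i}-c)_+1_{\{X_{t_{i-1}}\le c\}}}\le C(t_i,c)-C(t_{i-1},c).
\]
On $\Gamma$, for all large $n$, there is a step of the partition over which $X$ goes from $L$ to $R$ and $\tilde X$ from $J$ to $J$. By Fatou's lemma,
\[
\PP(\Gamma)\le\liminf_{n\to\infty}\sum_{i=1}^np_i(L,R)\,p_i(J,J)\le\lim_{n\to\infty}\frac{\omega(T/n)\,C(T,c)}{(b-a)(d-c)}=0.
\]

Now fix $s<t$, and let $\rho$ be the limit of $\rho_k=t\wedge\inf\{u\ge s:|Z_u|<1/k\}$. With either path held fixed, these are stopping times for the other. So Lemma \ref{lem:qlc} and Fubini's theorem give $Z_{\rho_k}\to Z_\rho$ almost surely. On the event $Z_s<0<Z_t$, the first time $u>s$ with $Z_u\ge0$ satisfies $Z_u=0$ or $Z_{u-}=0$, by the first part of the proof. In the second case $\rho_k<t$ and $|Z_{\rho_k}|\le1/k$ for all $k$, so $Z_\rho=0$. In both cases $Z$ has a zero in $[s,t]$, and it cannot be at an endpoint.
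\end{proof}

Lemmas \ref{lem:ordered}, \ref{lem:sm} and \ref{lem:ac} prove the existence part of Theorem \ref{thm:main}.

\section{Uniqueness}\label{sec:un}

For motivation only, consider a smooth diffusion $dX=\sigma(t,X)\,dB$. If $w$ is the difference of the distribution functions of two solutions of its forward equation, then $\partial_tw=\frac12\partial_x(\sigma^2\partial_xw)$, so $\int w^2\,dx$ decreases in time. We prove a substitute for this over finite time steps, in which $\sigma$ does not appear.

The next two lemmas concern a single ACD martingale $X$, its copy $\tilde X$ and fixed times $r<t$. The filtrations are not augmented unless we say so. Write $\G_u=\F_u\otimes\F_u$ and
\[
\tau=t\wedge\inf\Bigl\{u\ge r:\inf_{r\le v\le u}|Z_v|=0\Bigr\}.
\]
By right-continuity, $\{\tau\le u\}=\{\inf_{[r,u]}|Z|=0\}$ for $r\le u<t$, so $\tau$ is a $(\G_u)$-stopping time. If either path is held fixed, then $\tau$ is a stopping time for the other, and $\G_\tau$-measurable variables become $\F_\tau$-measurable.

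\begin{lemma}\label{lem:swap}
We have $\E{|Z_\tau|\mid\G_r}=|Z_r|$. Almost surely on $\{\tau<t\}$, we have $X_\tau=\tilde X_\tau$, and the conditional law of $(X_t,\tilde X_t)$ given $\G_\tau$ is symmetric.
\end{lemma}
\begin{proof}
Let $\sigma=t\wedge\inf\{u\ge r:Z_rZ_u\le0\}$, a stopping time of the usual augmentation. If $Z_rZ_\sigma<0$ then, by right-continuity, there is a rational $q>\sigma$ such that $Z_rZ_q<0$ and $Z$ has no zero in $[r,q]$. Almost-continuity says that this has probability zero. Hence $Z_\sigma=0$ on $\{\sigma<t\}$, and
\[
|Z_{u\wedge\sigma}|={\rm sgn}(Z_r)\,Z_{u\wedge\sigma}\qquad(u\ge r)
\]
is a nonnegative martingale. By (c), $\sigma=\tau$ almost surely. This proves everything except the symmetry.

For bounded continuous $g$, there is a bounded measurable $f$ such that $\E{g(X_t)\mid\F_\theta}=f(\theta,X_\theta)$ for all stopping times $\theta\le t$. To see this, following \cite{Props}, let $f_\delta$ be the function given by Definition \ref{def:acd} for $g$ and $\delta$, truncated at $\pm\|g\|_\infty$, and put $\delta_n(u)=\lceil n(t-u)\rceil/n$. As $\delta_n(\theta)$ is $\F_\theta$-measurable and takes finitely many values,
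\[
f_{\delta_n(\theta)}(\theta,X_\theta)=\E{g(X_{\theta+\delta_n(\theta)})\mid\F_\theta}\to\E{g(X_t)\mid\F_\theta}
\]
almost surely. So we can take $f(u,x)=\limsup_nf_{\delta_n(u)}(u,x)$.

Let $f_1,f_2$ correspond in this way to $g_1,g_2$, and let $U$ be bounded and $\G_\tau$-measurable. Holding first $\tilde X$ and then $X$ fixed gives
\[
\EE[Ug_1(X_t)g_2(\tilde X_t)]=\EE[Uf_1(\tau,X_\tau)g_2(\tilde X_t)]=\EE[Uf_1(\tau,X_\tau)f_2(\tau,\tilde X_\tau)].
\]
If $U$ vanishes outside $\{\tau<t\}$, the last expression is symmetric in $g_1$ and $g_2$, since $X_\tau=\tilde X_\tau$ there.
\end{proof}

The following is the main estimate. Its right hand side is a product because we arrange for the two small factors to involve different copies of the process.

\begin{lemma}\label{lem:error}
Let $\phi,\psi$ be bounded and measurable, and put $A=\phi(X_r)$, $\tilde A=\phi(\tilde X_r)$ and $B=\psi(X_t)$. Then
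\[
\EE\bigl[(A-\tilde A)^2(|Z_t|-|Z_r|)\bigr]\le16\,\E{(A-B)^2}\,\EE|X_t-X_r|.
\]
\end{lemma}
\begin{proof}
Put $\tilde B=\psi(\tilde X_t)$, $R=|X_t-X_\tau|$ and $\tilde R=|\tilde X_t-\tilde X_\tau|$. By Lemma \ref{lem:swap}, we can replace $|Z_r|$ by $|Z_\tau|$ on the left hand side. As $|Z_t|-|Z_\tau|\le R+\tilde R$ and the two copies play symmetric roles, the left hand side is at most
\[
2\,\EE[(A-\tilde A)^2\tilde R]\le4\,\EE[(A-B)^2\tilde R]+4\,\EE[(\tilde A-B)^2\tilde R].
\]
The two terms on the right are equal. Indeed, $R$ and $\tilde R$ vanish unless $\tau<t$, so Lemma \ref{lem:swap} allows us to exchange $X_t$ with $\tilde X_t$. Doing this, and then exchanging the entire paths, gives
\[
\EE[(\tilde A-B)^2\tilde R]=\EE[(\tilde A-\tilde B)^2R]=\EE[(A-B)^2\tilde R].
\]
Finally, condition on the path of $X$. This fixes $A-B$ and makes $\tau$ a stopping time for $\tilde X$. Optional stopping for the submartingale $|\tilde X_u-\tilde X_r|$, $u\ge r$, gives
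\[
\EE[\tilde R\mid X]\le\EE|\tilde X_t-\tilde X_r|+\EE\bigl[|\tilde X_\tau-\tilde X_r|\bigm|X\bigr]\le2\,\EE|X_t-X_r|.\qedhere
\]
\end{proof}

We can now complete the proofs of Theorems \ref{thm:main} and \ref{thm:cts}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only uniqueness remains. Let $\PP$ and $\QQ$ be ACD martingale measures fitting $C$. Take four independent processes, $X,\tilde X$ with law $\PP$ and $Y,\tilde Y$ with law $\QQ$. Fix $s<T$ and a Borel set $\Gamma\subseteq\R$, and put $H=1_\Gamma(X_s)$ and $G=1_\Gamma(Y_s)$. A tilde denotes the corresponding variable for the second copy. For $t\ge s$, set
\[
w_t(x)=\E{H1_{\{X_t\le x\}}}-\E{G1_{\{Y_t\le x\}}},\qquad e(t)=2\int w_t(x)^2\,dx.
\]
Then $e(s)=0$, and we will show that $e(T)=0$.

The signed measure $\nu$ with distribution function $w_t$ has total mass zero and a finite first moment. Integrating $|y-z|=\int(1_{\{y\le x\}}-1_{\{z\le x\}})^2\,dx$ against $\nu\otimes\nu$ gives
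\begin{equation}\label{eq:energy}
e(t)=2\,\EE\bigl[HG|X_t-Y_t|\bigr]-\EE\bigl[H\tilde H|X_t-\tilde X_t|\bigr]-\EE\bigl[G\tilde G|Y_t-\tilde Y_t|\bigr].
\end{equation}
Put $M_t=\E{H\mid X_t}$ and $N_t=\E{G\mid Y_t}$, and let $s\le r<t\le T$. The Markov property gives $\E{H\mid X_r,X_t}=M_r$. Consequently $\E{M_r\mid X_t}=M_t$, so
\begin{equation}\label{eq:orth}
\E{(M_r-M_t)^2}=\E{M_r^2}-\E{M_t^2},
\end{equation}
and likewise for $N$. It also follows, by independence, that $H,\tilde H,G,\tilde G$ can be replaced by $M_r,\tilde M_r,N_r,\tilde N_r$ in the expressions \eqref{eq:energy} for both $e(r)$ and $e(t)$. Write $\Delta V=V_t-V_r$ for any process $V$. Completing the square in each of the three products, we obtain
\begin{align*}
e(t)-e(r)={}&\EE\bigl[M_r^2\bigl(\Delta|X-Y|-\Delta|X-\tilde X|\bigr)\bigr]\\
&+\EE\bigl[N_r^2\bigl(\Delta|X-Y|-\Delta|Y-\tilde Y|\bigr)\bigr]\\
&-\EE\bigl[(M_r-N_r)^2\Delta|X-Y|\bigr]\\
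&+\tfrac12\EE\bigl[(M_r-\tilde M_r)^2\Delta|X-\tilde X|\bigr]
+\tfrac12\EE\bigl[(N_r-\tilde N_r)^2\Delta|Y-\tilde Y|\bigr].
\end{align*}
The first line vanishes because, at each time $u$, the variables $Y_u$ and $\tilde X_u$ have the same law and are independent of $X$. The second vanishes for the same reason. The third is nonpositive because $|X-Y|$ is a submartingale. To the fourth we apply Lemma \ref{lem:error}, with $(A,B)$ equal to $(M_r,M_t)$ and $(N_r,N_t)$, followed by \eqref{eq:orth}. If $\omega$ is the larger of the moduli (a) for $X$ and $Y$ on $[0,T]$, then
\[
e(t)-e(r)\le8\,\omega(t-r)\,\E{M_r^2-M_t^2+N_r^2-N_t^2}.
\]
Sum this over a partition of $[s,T]$ into steps of equal length $\delta$. The expectations telescope and $M,N$ take values in $[0,1]$, so $e(T)\le16\,\omega(\delta)$. Letting $\delta\to0$ gives $e(T)=0$, and hence $w_T=0$ by right-continuity.

As $\Gamma$ is arbitrary, $(X_s,X_T)$ and $(Y_s,Y_T)$ have the same law. The law of a Markov process is determined by its two-time distributions, so $\PP=\QQ$.
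\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cts}]
By Section \ref{sec:ex} and uniqueness, $\PP_C$ is ordered, and is the only ordered measure fitting $C$ under which $X$ is continuous in probability. If $C_n\to C$, Lemma \ref{lem:compact} therefore shows that every subsequence of $\PP_{C_n}$ has a further subsequence converging to $\PP_C$.
\end{proof}

\section{Rigid Marginals}\label{sec:rigid}

Theorem \ref{thm:only} is deduced in \cite{Fit} from a dense set of marginals, the extremal ones, each of which is fitted by only one martingale. We use the same deduction, with the elementary marginals in that role.

\begin{lemma}\label{lem:rigid}
If $C$ is elementary, then $\PP_C$ is the only martingale measure fitting $C$.
\end{lemma}
\begin{proof}
Take any martingale measure fitting $C$, and times $s<t$ for which $C(t,\cdot)=C(s,\cdot)\vee\ell$. Let $I$ and $K$ be the corresponding interval and sweeping kernel, and let $\gamma$ be the call function of the conditional law of $X_t$ given $\F_s$. For $x\notin I$, Jensen's inequality gives $\gamma(x)\ge(X_s-x)_+$, and both sides have expectation $C(s,x)$. So, almost surely, equality holds for all $x\notin I$. Also, $\gamma$ is affine on the closure of $I$ because $\mu_t(I)=0$. Thus the conditional law is $K(X_s,\cdot)$. Together with $\mu_0$, these transitions determine all finite-dimensional distributions.
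\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:only}]
Fix $C\in S$, a metric $d$ for $\cp$, and a bounded continuous function $\Phi$ of finitely many coordinates. By Lemma \ref{lem:dense}, there are elementary $C_n\to C$. If elements $C'$ of $S$ converge to $C_n$ then, by Lemmas \ref{lem:compact} and \ref{lem:rigid}, the measures $\QQ_{C'}$ converge to $\PP_{C_n}$. So we can choose $C_n'\in S$ with
\[
d(C_n',C_n)<1/n,\qquad\bigl|\EE_{\QQ_{C_n'}}[\Phi]-\EE_{\PP_{C_n}}[\Phi]\bigr|<1/n.
\]
Both $C_n'$ and $C_n$ tend to $C$. The assumed continuity and Theorem \ref{thm:cts} now give $\EE_{\QQ_C}[\Phi]=\EE_{\PP_C}[\Phi]$.
\end{proof}

\end{document}
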